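\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NM}{\mathcal{N}_M}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\fix}{fix}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\arraystretch}{1.25}

\title[Linear identities for sums of class numbers]{Sums of class numbers in arithmetic progressions: the complete list of linear identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E41, 11F30, 11F37, 11F70}
\keywords{class numbers, newforms, trace formula, complex multiplication}

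\begin{document}

\begin{abstract}
We study the sums $H_{a,M}(n)=\sum_{t\equiv a\pmod M}H(4n-t^2)$ of Hurwitz class numbers for an arbitrary modulus $M$ and $n$ prime to $M$. We decompose the associated modular form, found by Bringmann and Kane for prime $M$, into Eisenstein series and newforms. We then find all $(M,a,L)$ for which $H_{a,M}(\ell)$ is linear on the primes $\ell\equiv L\pmod M$. Such identities exist exactly for $M\leq 9$ and $M=12,13,16,32$. We also find all $(M,a)$ for which only CM forms occur.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

For $n>0$, the \emph{Hurwitz class number} $H(n)$ counts the classes of positive definite integral binary quadratic forms of discriminant $-n$, where multiples of $x^2+y^2$ and of $x^2+xy+y^2$ have weights $\frac12$ and $\frac13$. One sets $H(0):=-\frac1{12}$ and $H(n):=0$ for $n<0$. The relation of Kronecker and Hurwitz gives $\sum_{t\in\Z}H(4\ell-t^2)=2\ell$ for every prime $\ell$. This paper determines when a formula of this shape holds for
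\[
H_{a,M}(n):=\sum_{t\equiv a\pmod M}H\left(4n-t^2\right).
\]
Throughout, $M\geq2$, $a$ and $L$ are integers with $(L,M)=1$, and $q:=e^{2\pi i\tau}$.

Brown et al.\ \cite{Brown} proved that $H_{a,M}(\ell)$ is linear on the primes $\ell\equiv L\pmod M$ if $M\leq4$. They proved or conjectured the same for $M=5$ and for certain pairs $(a,L)$ when $M=7$. Bringmann and Kane \cite{BK} proved these conjectures with mixed mock modular forms. Their main theorem says that, for an odd prime $M$, adding explicit divisor sums to $\sum_{(n,M)=1}H_{a,M}(n)q^n$ gives a holomorphic modular form of weight $2$ on
\[
\Gamma:=\Gamma_0\left(M^2\right)\cap\Gamma_1(M).
\]
Mertens \cite{Mertens} and Kane and Pujahari \cite{KP} obtained versions for higher moments and for all $M$. Kane, Pujahari, and Yang \cite{KPY} computed the Eisenstein part of the full generating function. They showed that its cuspidal part vanishes identically if and only if $M\le5$, or $M=8$ and $a\equiv\pm2\pmod 8$. Zindulka \cite{Zindulka} expressed the cuspidal part by CM forms for $M=6,8$; for $M=7$ see \cite{BK,Guo}.

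The criterion of \cite{KPY} does not detect identities like those for $M=7$, where the cusp form is non-zero but its coefficients vanish on a progression. Our first result finds all of them. Let $G:=\GL_2(\Z/M\Z)$ and $G_{a,L}:=\{g\in G:\tr g=a,\ \det g=L\}$, and put
\[
\delta_M(a,L):=\frac{|G_{a,L}|}{|\SL_2(\Z/M\Z)|},\qquad
\lambda_{a,M}(n):=\frac12\sum_{\substack{d,d'\in\Z,\ dd'=n\\ d+d'\equiv a\pmod M}}\min\left(|d|,|d'|\right).
\]
The density $\delta_M$ is evaluated in Lemma \ref{lem:beta}. With $\sigma(n):=\sum_{d\mid n}d$, define for $(n,M)=1$
\[
c_{a,M}(n):=H_{a,M}(n)+\lambda_{a,M}(n)-2\delta_M(a,n)\sigma(n).
\]

\begin{theorem}\label{thm:linear}
The following are equivalent.
\begin{enumerate}
\item There are constants $c_1,c_2$ with $H_{a,M}(\ell)=c_1\ell+c_2$ for all primes $\ell\equiv L\pmod M$.
\item There is a constant $c_1$ with $H_{a,M}(\ell)=c_1\ell+o(\sqrt\ell)$ on the primes of some reduced residue class contained in $L+M\Z$.
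\item We have $c_{a,M}(n)=0$ for all positive $n\equiv L\pmod M$.
\item Either $M\leq5$, or $(M,a,L)$ occurs in the following table.
\end{enumerate}
\[
\begin{array}{c|l|l}
M&L&a\\\hline
6&L\equiv5\pmod 6&\text{all}\\\hline
7&L\equiv3,5,6\pmod 7&\text{all}\\
 &L\equiv1,2,4\pmod 7&a^2\equiv L\pmod 7\\\hline
8&L\equiv1\pmod 8&a\equiv2\pmod 4\\
 &L\equiv3\pmod 8&a\text{ even}\\
 &L\equiv5\pmod 8&4\nmid a\\
 &L\equiv7\pmod 8&\text{all}\\\hline
9&L\equiv2\pmod 3&3\mid a\text{ or }a^2\equiv2L\pmod 9\\\hline
12&L\equiv5\pmod{12}&a\equiv3\pmod 6\\
 &L\equiv11\pmod{12}&a\text{ odd}\\\hline
13&L\equiv\pm2,\pm5,\pm6\pmod{13}&a^2\equiv2L\pmod{13}\\\hline
16&L\equiv3\pmod 8&a\equiv4\pmod 8\\
 &L\equiv7\pmod 8&4\mid a\\\hline
32&L\equiv7\pmod 8&a\equiv8\pmod{16}
\end{array}
\]
\end{theorem}

In particular, none of the entries left blank in the table for $M=7$ in \cite{Brown} is linear. The only prime modulus beyond $7$ with a linear identity is $13$. There, if $\ell\neq13$ and $a^2\equiv2\ell\pmod{13}$, then
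\[
H_{a,13}(\ell)=\begin{cases}\frac{\ell-5}{6}&\text{if }\ell\equiv\pm5\pmod{13},\\ \frac{\ell+1}{6}&\text{otherwise.}\end{cases}
\]
Many relations of small level go back to Gierster \cite{Gierster} and Hurwitz \cite{Hurwitz}, and we claim no priority for individual identities. The main assertion of Theorem \ref{thm:linear} is that the list is complete.

We next find all sums which have a formula in terms of CM forms, as in \cite{Guo,Zindulka}. For a normalized newform $f=\sum a_f(n)q^n$ of weight $2$, write $f^*:=\sum_{(n,M)=1}a_f(n)q^n$. A linear combination of forms $f^*$ with $f$ having complex multiplication is said to be \emph{of CM type}.

\begin{theorem}\label{thm:CM}
The series $\sum_{(n,M)=1}c_{a,M}(n)q^n$ is of CM type if and only if $M\le8$, or $M=12$ and $a$ is odd, or $M=16$ and $4\mid a$, or $M=32$ and $a\equiv8\pmod{16}$.
\end{theorem}

Both results rest on a description of the modular form of Bringmann and Kane that is valid for every modulus. Let $\pi_f=\bigotimes_p\pi_{f,p}$ be the finite part of the automorphic representation attached to $f$. Let $V_f$ be its subspace fixed by the principal congruence subgroup $K(M)\subset\GL_2(\widehat\Z)$; it is a representation of $G$. Let $\NM$ be the finite set of weight $2$ newforms, of any level and character, with $V_f\neq0$, and put
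\[
m_f(a,L):=\frac1{|G|}\sum_{g\in G_{a,L}}\tr\left(g\mid V_f\right).
\]

\begin{theorem}\label{thm:main}
We have
\begin{equation}\label{eqn:main}
C_{a,L}(\tau):=\sum_{n\equiv L\pmod M}c_{a,M}(n)q^n=-2\sum_{f\in\NM}m_f(a,L)f^*(\tau).
\end{equation}
Hence $\sum_{n\equiv L\pmod M}\left(H_{a,M}(n)+\lambda_{a,M}(n)\right)q^n$ lies in $M_2(\Gamma)$. Its Eisenstein part is $2\delta_M(a,L)\sum_{n\equiv L\pmod M}\sigma(n)q^n$, and its cuspidal part is \eqref{eqn:main}.
\end{theorem}

Theorem \ref{thm:main} is a form of the Eichler--Selberg trace formula. Related specializations were used by Jones \cite{Jones} for asymptotics of class number sums, and by Kaplan and Petrow \cite{KaplanPetrow} to count elliptic curves. The advantage of \eqref{eqn:main} is that $m_f(a,L)$ is a product of local factors. We show that some of these factors never vanish, whatever power of the prime divides $M$. A single newform then excludes infinitely many moduli.

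Section \ref{sec:known} collects the facts we need about class numbers and newforms. In Section \ref{sec:local}, we derive the trace formula and compute the local factors. The three theorems are proved in Section \ref{sec:proofs}.

\section{Hurwitz class numbers, newforms, and known facts}\label{sec:known}

We have $H_{a,M}(n)+\lambda_{a,M}(n)=\sum_{t\equiv a\pmod M}w_n(t)$, where
\[
w_n(t):=H\left(4n-t^2\right)+\frac12\sum_{dd'=n,\ d+d'=t}\min\left(|d|,|d'|\right).
\]
The function $w_n$ is even and non-negative. For $n=1,2,3,5,7$ it vanishes when $|t|>8$, and its other values are as follows.
\begin{equation}\label{eqn:w}
\begin{array}{c|ccccccccc}
|t|&0&1&2&3&4&5&6&7&8\\\hline
w_1&\frac12&\frac13&\frac5{12}&0&0&0&0&0&0\\
w_2&1&1&\frac12&1&0&0&0&0&0\\
w_3&\frac43&1&1&\frac13&1&0&0&0&0\\
w_5&2&1&\frac32&1&\frac12&0&1&0&0\\
w_7&2&\frac43&2&1&\frac43&\frac13&0&0&1
\end{array}
\end{equation}
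If $M\mid M'$ and $(n,M')=1$, then the definitions give
\begin{equation}\label{eqn:add}
c_{-a,M}(n)=c_{a,M}(n),\qquad c_{a,M}(n)=\sum_{\substack{a'\pmod{M'}\\a'\equiv a\pmod M}}c_{a',M'}(n).
\end{equation}

We next recall the adelic description of cusp forms (see \cite{Gelbart}). For $A=\mat{*}{*}{c}{d}$ of positive determinant, set $(F|A)(\tau):=\det(A)(c\tau+d)^{-2}F(A\tau)$ and $A^\iota:=\det(A)A^{-1}$. The space $V$ of weight $2$ cusp forms of level $K(M)$ consists of the families $\Phi=(\Phi_h)_{h\in G}$ in $S_2(\Gamma(M))$ with $\Phi_h|\gamma=\Phi_{h\gamma}$ for all $\gamma\in\SL_2(\Z)$. It is a sum of $\varphi(M)$ copies of $S_2(\Gamma(M))$, indexed by $\det h$. The group $G$ and the Hecke operators $T_n$ with $(n,M)=1$ act by
\[
(g\Phi)_h=\Phi_{g^{-1}h},\qquad (T_n\Phi)_h=\sum_A\Phi_{hA^\iota}|A.
\]
Here $A$ runs through the integral matrices of determinant $n$ modulo $\SL_2(\Z)$ on the left. By multiplicity one,
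\begin{equation}\label{eqn:V}
V=\bigoplus_{f\in\NM}V_f,\qquad V_f=\bigotimes_{p^e\| M}\pi_{f,p}^{K(p^e)}.
\end{equation}
On $V_f$, the operator $T_n$ acts by $a_f(n)$, and a scalar $u\in G$ acts by $\overline{\chi_f(u)}$, where $\chi_f$ is the character of $f$. As $G_{ua,u^2L}=uG_{a,L}$, we obtain
\begin{equation}\label{eqn:scale}
m_f\left(ua,u^2L\right)=\overline{\chi_f(u)}\,m_f(a,L)\qquad\text{for }(u,M)=1.
\end{equation}

We write $f\otimes\chi$ for the newform attached to the twist of $f$ by $\chi$. The set $\NM$ is stable under twists by characters modulo $M$. Some such twist of $f\in\NM$ has a vector fixed by $K(M)$ and by all $\mat{*}{0}{0}{1}$, and so has level dividing $M^2$. Since $\tau\mapsto\tau+\frac1M$ normalizes $\Gamma$, it follows that $f^*\in S_2(\Gamma_0(M^2),\chi_f)\subset S_2(\Gamma)$. Other twists leave $\NM$.

\begin{lemma}\label{lem:twist}
If $f$ and $f\otimes\chi$ both lie in $\NM$, then the conductor of $\chi$ divides $M$.
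\end{lemma}
\begin{proof}
Let $p^e\|M$ with $e\geq0$. There is a non-zero $v\in\pi_{f,p}$ fixed by $K(p^e)$, and a non-zero $v'$ in the contragredient on which $K(p^e)$ acts by $\chi_p\circ\det$. By irreducibility, $\langle gv,v'\rangle\neq0$ for some $g\in\GL_2(\Q_p)$. The conditions on $v$ and $v'$ are preserved by $\GL_2(\Z_p)$, so the Cartan decomposition lets us take $g$ diagonal. Every $k=\mat u001\in K(p^e)$ then commutes with $g$. Therefore $\langle gv,v'\rangle=\langle kgv,kv'\rangle=\chi_p(u)\langle gv,v'\rangle$, and $\chi_p(u)=1$.
\end{proof}

We use three further known facts. First, weight $2$ newforms $f,f'$ satisfy $|a_f(\ell)|\le2\sqrt\ell$ and
\begin{equation}\label{eqn:RS}
\lim_{x\to\infty}\frac1{\pi(x)}\sum_{\ell\leq x}\frac{a_f(\ell)\overline{a_{f'}(\ell)}}{\ell}=\begin{cases}1&\text{if }f=f',\\0&\text{otherwise.}\end{cases}
\end{equation}
This follows from the Wiener--Ikehara theorem and the non-vanishing of Rankin--Selberg $L$-functions on the edge of the critical strip \cite{Shahidi}.

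Second, for squarefree $N>1$ the number of newforms in $S_2(\Gamma_0(N))$ is (see \cite{Martin})
\[
\frac{\varphi(N)}{12}-\frac14\prod_{p\mid N}\left(\left(\tfrac{-4}p\right)-1\right)-\frac13\prod_{p\mid N}\left(\left(\tfrac{-3}p\right)-1\right)+\mu(N).
\]
If $N$ has $\omega$ prime factors, this is positive once $\varphi(N)>12$ for odd $\omega$, and once $\varphi(N)>7\cdot2^\omega-12$ for even $\omega$. Evaluating the remaining cases shows that it vanishes exactly for
\begin{equation}\label{eqn:nonew}
N\in\{2,3,5,6,7,10,13,22\}.
\end{equation}
There are also newforms with trivial character of levels $20$, $24$, $36$, and $44$.

Third, let $\pi$ be an infinite-dimensional irreducible smooth representation of $\GL_2(\Q_p)$ with trivial central character. Let $K:=\GL_2(\Z_p)$, and let $K_0(p^j)$ consist of those $g=(g_{ik})\in K$ with $p^j\mid g_{21}$. Then the following hold (see \cite{BH,KL}).
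\begin{enumerate}
\item[(a)] If $\pi$ has conductor $p$, then it is an unramified twist of the Steinberg representation.
\item[(b)] If $\pi$ has conductor $p^2$, then either it is a twist of a representation of conductor $1$ or $p$ or a principal series representation, in each case formed with a character of conductor $p$, or it is supercuspidal. A supercuspidal $\pi$ of conductor $p^2$ is compactly induced from the inflation to $\Q_p^\times K$ of a cuspidal representation $\varrho$ of $\PGL_2(\F_p)$.
\item[(c)] If $p=2$ and $\pi$ has conductor $8$, then it is compactly induced from a character of the normalizer of $K_0(2)$ which equals $(-1)^{g_{12}+g_{21}/2}$ on $K_0(2)$.
\end{enumerate}
There is no character of conductor $2$, so conductor $4$ forces $\pi$ to be supercuspidal. The newform of level $36$ is also supercuspidal at $3$. Otherwise its twist by $\left(\frac{-3}{\cdot}\right)$ would lie in $S_2(\Gamma_0(12))=0$.

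\section{Modular correspondences and local character sums}\label{sec:local}

\subsection{}
We first write $c_{a,M}(n)$ as a trace, by Hurwitz's method of counting fixed points of a modular correspondence \cite{Hurwitz}. Let $\Sigma$ be the set of integral matrices of determinant $n$ with trace congruent to $a$ modulo $M$. It acts on $S_2(\Gamma(M))$ by $F|[\Sigma]:=\sum_{A\in\Gamma(M)\backslash\Sigma}F|A$.

\begin{lemma}\label{lem:trace}
If $M\geq3$, $(n,M)=1$, and $s:=|\SL_2(\Z/M\Z)|$, then $c_{a,M}(n)=-\frac2s\tr[\Sigma]$.
\end{lemma}
\begin{proof}
The group $\Gamma(M)$ is torsion-free. The curve $X(M)$ has $\frac s{2M}$ cusps and Euler characteristic $\frac s{2M}-\frac s{12}$. Let $Z$ be the correspondence $\tau\mapsto\sum_{A\in\Gamma(M)\backslash\Sigma}(A\tau)$ on $X(M)$, and let $\Delta$ be the diagonal. As $\Sigma^\iota=\Sigma$, both degrees of $Z$ equal $|G_{a,n}|\sigma(n)$. The operator $[\Sigma]$ commutes with $F(\tau)\mapsto\overline{F(-\overline\tau)}$, so its trace is real. The Lefschetz formula thus reads
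\[
Z\cdot\Delta=2s\,\delta_M(a,n)\sigma(n)-2\tr[\Sigma].
\]
It remains to show that $Z\cdot\Delta=s\left(H_{a,M}(n)+\lambda_{a,M}(n)\right)$.

Let $\varepsilon$ be the number of scalar matrices in $\Sigma$. Each of them gives a component $\Delta$ of $Z$, and together they contribute $\varepsilon\left(\frac s{2M}-\frac s{12}\right)$.

Away from the cusps, the other intersections correspond to the $\Gamma(M)$-conjugacy classes of elliptic $A\in\Sigma$. They are transversal, since the derivative of $A$ at its fixed point is not $1$. The $\SL_2(\Z)$-classes with trace $t$ correspond to the classes of positive or negative definite forms of discriminant $t^2-4n$. A class whose centralizer has order $z$ splits into $\frac sz$ classes under $\Gamma(M)$. Hence each $t\equiv a\pmod M$ with $t^2<4n$ contributes $sH(4n-t^2)$.

All cusps contribute equally, because $\Sigma$ is stable under conjugation by $\SL_2(\Z)$. The branches of $Z$ through $(\infty,\infty)$ are given by the matrices $\mat db0{d'}\in\Sigma$, with $b$ taken modulo $Md'$. In the parameter $\xi=e^{2\pi i\tau/M}$ they are $\xi\mapsto e^{2\pi ib/(Md')}\xi^{d/d'}$. Apart from the $\varepsilon$ scalar branches, each differs from $\xi$ by a function of order $\min(1,d/d')$. So each cusp contributes $2M\lambda_{a,M}(n)-\varepsilon$. Adding the three contributions and using $H(0)=-\frac1{12}$ finishes the proof.
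\end{proof}

\subsection{}
We now turn to the local factors. Let $e\geq0$, $Q(x):=x^2-ax+L$, and $D:=a^2-4L$. Let $r$ be the number of roots of $Q$ modulo $p^e$. Define $\beta=\beta_p$ by requiring that exactly $p^{2e-1}(p+1)\beta$ matrices modulo $p^e$ have characteristic polynomial $Q$. Then
\begin{equation}\label{eqn:delta}
\delta_M(a,L)=\frac1{\varphi(M)}\prod_{p^e\|M}\beta_p.
\end{equation}
These matrices were counted by Gekeler \cite{Gekeler}. We need the following recursive version, in which we allow $p\mid L$.

\begin{lemma}\label{lem:beta}
\begin{enumerate}
\item If $e\geq1$ and $p\nmid D$, then $(r,\beta)$ equals $(2,1)$ or $\big(0,\frac{p-1}{p+1}\big)$.
\item If $e=0$, or if $e=1$ and $p\mid D$, then $(r,\beta)=\big(1,\frac p{p+1}\big)$.
\item Let $e\geq2$ and $p\mid D$, and let $x_0\in\Z$ be a root of $Q$ modulo $p$. If $p^2\nmid Q(x_0)$, then $(r,\beta)=\big(0,1-\frac1p\big)$. Otherwise $(r,\beta)=\big(pr',1-\frac{1-\beta'}p\big)$, where $(r',\beta')$ belongs to the polynomial $p^{-2}Q(x_0+px)$ modulo $p^{e-2}$.
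\end{enumerate}
In particular, $0<\beta\leq1$. If $e\geq1$ and $p\mid D$, then $r/\beta\notin\{1,2,3\}$.
\end{lemma}
\begin{proof}
The values of $r$ and the case $e=0$ are clear. The matrices with characteristic polynomial $Q$ that are non-scalar modulo $p$ are the conjugates of the companion matrix, whose centralizer is $(\Z[x]/(p^e,Q))^\times$. They contribute $1$, $\frac{p-1}{p+1}$, or $1-\frac1p$ to $\beta$, according as $Q$ has two roots, no root, or a double root modulo $p$.

The other matrices occur only for $p\mid D$, and have the form $x_0+pY$. For $e=1$ there is one of them. For $e\geq2$ we need $p^2\mid Q(x_0)$. Then $\tr Y$ is prescribed modulo $p^{e-1}$, and $\det Y$ is prescribed modulo $p^{e-2}$. Each solution $Y$ modulo $p^{e-2}$ has $p^3$ admissible lifts modulo $p^{e-1}$, so these matrices contribute $\beta'/p$. This proves (1)--(3), and $0<\beta\le1$ follows by induction.

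Finally, let $e\geq1$, $p\mid D$, and $r\neq0$. If $e=1$, then $r/\beta=\frac{p+1}p\notin\Z$. If $e\ge2$ and $r'=1$, then $\beta'=\frac p{p+1}$ and $r/\beta=\frac{p^2(p+1)}{p^2+p-1}\notin\Z$. Otherwise $r/\beta\geq2p\geq4$.
\end{proof}

The next lemma is the key to the classification. The decompositions in its proof are special cases of a theorem of Casselman \cite{Casselman}.

\begin{lemma}\label{lem:local}
Let $M=p^e$ with $e\geq1$, and let $\pi$ be as in Section \ref{sec:known}. Then
\[
\sum_{g\in G_{a,L}}\tr\big(g\mid\pi^{K(p^e)}\big)\neq0
\]
in each of the following cases:
\begin{enumerate}
\item $\pi$ has conductor $p$;
\item $p=2$ and $\pi$ has conductor $4$;
\item $p=3$, $\pi$ is supercuspidal of conductor $9$, and $L\equiv1\pmod3$;
\item $p=2$, $\pi$ has conductor $8$, $e\geq2$, and $a$ is even.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P_j$ be the permutation representation of $K$ on $\mathbb P^1(\Z/p^j\Z)=K/K_0(p^j)$, and let $\fix_j$ be its character. Note that $P_j^{K(p^e)}=P_{\min(j,e)}$. The set $G_{a,L}$ contains $p^er$ upper triangular matrices, and $\mathbb P^1(\Z/p^e\Z)$ has $p^{e-1}(p+1)$ points. So the mean of $\fix_e$ over $G_{a,L}$ is $r/\beta$.

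We claim that on $G_{a,L}$ the character of $\pi^{K(p^e)}$ equals $\fix_e-\theta$ for a constant $\theta\in\{-2,-1,1,2,3\}$, and that $\theta\geq2$ only if $p\mid D$. Its mean is then $r/\beta-\theta$, which is non-zero by Lemma \ref{lem:beta}. In case (1) we have $\pi^{K(p^e)}=P_e/P_0$, so $\theta=1$.

In cases (2) and (3), we apply Mackey's formula with the representatives $\mat100{p^j}$, $j\geq0$. It shows that $\pi|_K$ is the sum of $\varrho$ and, for each $j\geq1$, the representation induced from
\[
K_0(p^j)\ni g\longmapsto\varrho\mat{g_{11}}{0}{g_{21}/p^j}{g_{22}}.
\]
On the lower triangular subgroup of $\PGL_2(\F_p)$, the representation $\varrho\oplus1$ is induced from the trivial character of the diagonal subgroup. So the $j$th summand is $P_{j+1}/P_j$. Thus $\pi^{K(p^e)}=\varrho\oplus P_e/P_1$ and $\theta=\fix_1-\tr\varrho$.

For $p=2$, $\varrho$ is the character $\sgn$ of $\GL_2(\F_2)\cong S_3$. This gives $\theta=2$ for even $a$, and $\theta=-1$ for odd $a$. For $p=3$, $\varrho$ is the two-dimensional representation of $\PGL_2(\F_3)\cong S_4$, and $G_{a,L}$ maps into $A_4$. If $3\mid a$, it maps to double transpositions, and $\theta=0-2=-2$. If $3\nmid a$, then $3\mid D$. In this case it maps to the identity, where $\theta=4-2=2$, and to $3$-cycles, where $\theta=1+1=2$.

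In case (4), the same representatives show that $\pi|_K$ is the sum over $j\geq0$ of the representations induced from the characters $(-1)^{2^jg_{12}+g_{21}/2^{j+1}}$ of $K_0(2^{j+1})$. The summand is $\sgn\otimes(P_2/P_1)$ for $j=0$, and $P_{j+2}/P_{j+1}$ for $j\geq1$. Therefore
\[
\theta=\fix_2-\sgn\cdot(\fix_2-\fix_1).
\]
If $g\equiv1\pmod2$, then $\theta=3$, and $1$ is a root of $Q$ modulo $4$. Otherwise $g$ reduces to a transposition, because $a$ is even, and $\theta=2\fix_2(g)-1$. As $g$ is then conjugate to a companion matrix, $\fix_2(g)\in\{0,2\}$ is the number of roots of $Q$ modulo $4$. In both cases $\theta=3$ if $Q$ has a root modulo $4$, and $\theta=-1$ if it has none.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:linear}, and \ref{thm:CM}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M\geq3$ and $(n,M)=1$, and consider $U:=\sum_{g\in G_{a,L}}gT_n$ on $V$. By \eqref{eqn:V}, its trace is $|G|\sum_fm_f(a,L)a_f(n)$. On the other hand,
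\[
(U\Phi)_h=\sum_{g\in G_{a,L}}\sum_A\Phi_{g^{-1}hA^\iota}|A.
\]
If $n\not\equiv L\pmod M$, then $U$ maps each of the $\varphi(M)$ copies of $S_2(\Gamma(M))$ into a different one, so $\tr U=0$. If $n\equiv L\pmod M$, we choose the representatives $A$ with $A^\iota\equiv h^{-1}gh\pmod M$. This gives $(U\Phi)_h=\Phi_h|[\Sigma]$, so $\tr U=\varphi(M)\tr[\Sigma]$. Now \eqref{eqn:main} follows from Lemma \ref{lem:trace}.

For $M\leq5$ the curve $X(M)$ has genus zero, so $\NM$ is empty. Hence the case $M=2$ follows from the case $M=4$ and \eqref{eqn:add}. Finally, $\sum_{n\equiv L}\sigma(n)q^n$ is a holomorphic linear combination of the translates by multiples of $\frac1M$ of the non-holomorphic weight $2$ Eisenstein series on $\SL_2(\Z)$. It is therefore an Eisenstein series in $M_2(\Gamma)$.
\end{proof}

We call $(a,L)$ \emph{linear} if $C_{a,L}=0$, which is statement (3) of Theorem \ref{thm:linear}. Since the $f^*$ are linearly independent, this means that $m_f(a,L)=0$ for all $f$. By \eqref{eqn:scale}, for every unit $u$ modulo $M$,
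\begin{equation}\label{eqn:equiv}
(a,L)\text{ is linear if and only if }\left(ua,u^2L\right)\text{ is linear.}
\end{equation}
The table in Theorem \ref{thm:linear} is invariant under the same substitution. It therefore suffices to treat one $L$ in each class modulo squares.

\begin{lemma}\label{lem:square}
Let $M\mid N$, and let $L'\equiv L\pmod M$ be prime to $N$. Then the mean value of $c_{a,M}(\ell)^2/\ell$ over the primes $\ell\equiv L'\pmod N$ is $4\varphi(M)\sum_{f\in\NM}|m_f(a,L)|^2$. Statements (1), (2), and (3) of Theorem \ref{thm:linear} are equivalent.
\end{lemma}
\begin{proof}
Let $b(n)$ be the $n$th coefficient of $C_{a,L}$, and let $\chi$ be a character modulo $N$. Consider the mean of $\overline{\chi(L')}\chi(\ell)|b(\ell)|^2/\ell$ over all primes. If the conductor of $\chi$ divides $M$, then $\chi(\ell)=\chi(L')$ whenever $\ell\nmid N$ and $b(\ell)\neq0$. The mean is then $4\sum_f|m_f(a,L)|^2$, by \eqref{eqn:main} and \eqref{eqn:RS}. For all other $\chi$ it is zero, by Lemma \ref{lem:twist} and \eqref{eqn:RS}. Summing over $\chi$ gives the first claim.

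The number $\lambda_{a,M}(\ell)$ counts the signs for which $a\equiv\pm(\ell+1)\pmod M$. Hence (3) implies (1), which clearly implies (2). If (2) holds, then $c_{a,M}(\ell)=O(\sqrt\ell)$ forces $c_1=2\delta_M(a,L)$. So $c_{a,M}(\ell)=o(\sqrt\ell)$ on the given class, and all $m_f(a,L)$ vanish by the first claim.
\end{proof}

To prove Theorem \ref{thm:linear}, it remains to list the linear pairs for $M\geq6$. We first restrict the prime factors of $M$.

\begin{lemma}\label{lem:radical}
If $(a,L)$ is linear, then one of the following holds:
\begin{enumerate}
\item $M$ is a power of $2$, $3$, $5$, $7$, or $13$;
\item $M=2^i3^j$ with $i,j\geq1$ and $L\equiv2\pmod3$, where $i=1$ or $a$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be the product of the primes dividing $M$. By \eqref{eqn:V} and the Chinese remainder theorem, $|G|m_f(a,L)$ is the product over $p\mid N$ of the sums in Lemma \ref{lem:local}, with $\pi=\pi_{f,p}$. By case (1) of that lemma, every newform in $S_2(\Gamma_0(N))$ has $m_f(a,L)\neq0$. So $N$ lies in the set \eqref{eqn:nonew}. By cases (1) and (2), the newforms of levels $20$ and $44$ exclude $N=10$ and $N=22$.

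Let $N=6$. By cases (2) and (3), the newform of level $36$ excludes $L\equiv1\pmod3$. By cases (1) and (4), the newform of level $24$ excludes even $a$ when $4\mid M$.
\end{proof}

To bound the exponents, we use \eqref{eqn:delta}. If $n>0$ and $(a,n)$ is linear, then
\begin{equation}\label{eqn:test}
\sum_{t\equiv a\pmod M}w_n(t)=\frac{2\sigma(n)}{\varphi(M)}\prod_{p\mid M}\beta_p,\qquad\text{where }0<\beta_p\leq1.
\end{equation}
To prove identities, we use a sharp form of the valence formula. Let $\langle x\rangle\in(0,1]$ be congruent to $x$ modulo $1$, and set
\[
\kappa(M,L):=\frac{M^2}{12}\prod_{p\mid M}\left(1-\frac1{p^2}\right)-\frac12\sum_{d\mid M}\varphi\left(\frac Md\right)\sum_{x\in(\Z/d\Z)^\times}\left\langle\frac{Lx^2}d\right\rangle.
\]
We need the following values.
\[
\begin{array}{c|ccccccccc}
(M,L)&(6,5)&(7,3)&(8,3)&(8,5)&(8,7)&(9,2)&(12,11)&(13,2)&(16,7)\\\hline
\kappa&-1&-1&0&0&-1&0&0&5&5
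\end{array}
\]

\begin{lemma}\label{lem:valence}
Let $M\geq5$ and $\kappa:=\kappa(M,L)$.
\begin{enumerate}
\item The forms $f_L:=\sum_{n\equiv L\pmod M}a_f(n)q^n$ with $f\in\NM$ span a space of dimension at most $\max(\kappa+1,0)$.
\item For each $u\in(\Z/M\Z)^\times/\{\pm1\}$, suppose that $c_{ua,M}(n)=0$ for the first $\nu(u)\geq0$ positive integers $n\equiv u^2L\pmod M$. If $\sum_u\nu(u)>\kappa$, then $(a,L)$ is linear.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C\neq0$ lie in the span in (1), and put $F(\tau):=C(\tau/M)$. Then $F\in S_2(\Gamma(M))$ and $F(\tau+1)=e^{2\pi iL/M}F(\tau)$. So $F$ transforms under $\Gamma_1(M)$ with the character $\gamma\mapsto e^{2\pi iL\gamma_{12}/M}$. By the valence formula, it has $\frac{M^2}{12}\prod_{p\mid M}(1-p^{-2})$ zeros on $X_1(M)$.

The cusps $x/y$ correspond to the pairs $\pm(x,y)$ with $y\in\Z/M\Z$ and $x\in(\Z/d\Z)^\times$, where $d=(y,M)$. Such a cusp has width $h=M/d$, and its stabilizer is generated by $\mat{1-hxy}{hx^2}{-hy^2}{1+hxy}$. The order of $F$ there is positive and congruent to $Lx^2/d$ modulo $1$, so it is at least $\langle Lx^2/d\rangle$. Hence $F$ has exactly $\kappa$ zeros beyond these forced ones. Considering the order at $\infty$ gives (1).

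For (2), note that $C_{a,L}=-2\sum_fm_f(a,L)f_L$, and assume that $C:=C_{a,L}$ is non-zero. Choose $R_u\in\SL_2(\Z)$ congruent to $\mat u00{u^{-1}}$ modulo $M$. It multiplies $f^*(\tau/M)$ by $\overline{\chi_f(u)}$, and it conjugates $\mat1101$ to $\mat1{u^2}01$ modulo $M$. So it sends $f_L(\tau/M)$ to $\overline{\chi_f(u)}f_{u^2L}(\tau/M)$. By \eqref{eqn:scale}, we get $(F|R_u)(\tau)=C_{ua,u^2L}(\tau/M)$. Thus $F$ has at least $\nu(u)$ additional zeros at the cusp $R_u\infty$. These cusps are distinct, so $\sum_u\nu(u)\le\kappa$.
\end{proof}

The next three subsections treat the moduli $M\ge6$ left by Lemma \ref{lem:radical}. All tabulated values of $c_{a,M}(n)$ are computed from \eqref{eqn:w}, \eqref{eqn:delta}, and Lemma \ref{lem:beta}.

\subsection{$M=p^e$ with $p=3,5,7,13$}
We may assume that $L=1$ or that $L$ is the least non-residue modulo $p$, which is $3$ for $p=7$ and $2$ otherwise. For $L=1,2,3$, equations \eqref{eqn:w} and \eqref{eqn:test} give $\varphi(M)\leq6$, $12$, and $24$, respectively. This leaves $(M,L)=(7,3)$, where every $a$ is linear because $\kappa=-1$, and the four cases in the following table of $c_{a,M}(L)$.
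\[
\begin{array}{c|ccccccc}
(M,L)&a=0&1&2&3&4&5&6\\\hline
(7,1)&\frac14&0&\frac18&-\frac14&&&\\
(9,1)&\frac13&\frac19&\frac19&-\frac16&-\frac29&&\\
(9,2)&0&\frac12&0&0&-\frac12&&\\
(13,2)&\frac47&\frac47&0&\frac12&-\frac37&-\frac12&-\frac37
\end{array}
\]
Only the zero entries can be linear. Those for $M=7$ and $9$ are linear by Lemma \ref{lem:valence}, as $\kappa(7,1)=\kappa(9,2)=0$.

For $M=13$, the pairs $(2u,2u^2)$ are, up to the sign of the first entry,
\[
(a,n)=(2,2),\ (6,5),\ (5,6),\ (1,7),\ (4,8),\ (3,11).
\]
The corresponding values of $H_{a,13}(n)+\lambda_{a,13}(n)$ are
\[
H(4)=\tfrac12,\quad 1,\quad 2,\quad H(27)=\tfrac43,\quad H(16)+1=\tfrac52,\quad H(35)=2.
\]
Each equals $\sigma(n)/6=2\delta_{13}(a,n)\sigma(n)$. Since $6>\kappa(13,2)$, the pair $(2,2)$ is linear.

\subsection{$M=2^e$}
Here $e\geq3$, and we may assume that $L\in\{1,3,5,7\}$. Lemma \ref{lem:beta} gives $\beta=\frac13$ for odd $a$. For even $a$, put $d:=a^2/4-L$. Then
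\[
\beta=\begin{cases}
\frac12&\text{if }d\equiv2,3\pmod4,\\
\frac23&\text{if }d\equiv5\pmod8,\\
1&\text{if }d\equiv1\pmod8.
\end{cases}
\]
If $4\mid d$ and $M=8$, then $\beta=\frac56$. If $4\mid d$ and $M=16$, then $\beta=\frac34$ for $d/4\equiv2,3\pmod4$, and $\beta=\frac{11}{12}$ otherwise.

For $L=1$, \eqref{eqn:test} forces $M=8$. For $(M,L)=(8,7)$, every $a$ is linear because $\kappa=-1$. In the other cases with $M\leq16$, the values of $c_{a,M}(L)$ are as follows.
\[
\begin{array}{c|ccccccccc}
(M,L)&a=0&1&2&3&4&5&6&7&8\\\hline
(8,1)&\frac14&\frac16&0&-\frac16&-\frac14&&&&\\
(8,3)&0&\frac13&0&-\frac13&0&&&&\\
(8,5)&\frac12&0&0&0&-\frac12&&&&\\
(16,3)&\frac23&\frac23&\frac12&0&0&-\frac13&-\frac12&-\frac13&-\frac23\\
(16,5)&\frac54&\frac12&\frac38&\frac12&-\frac14&-\frac12&-\frac38&-\frac12&-\frac34\\
(16,7)&0&\frac23&1&\frac13&0&-\frac13&-1&-\frac23&0
\end{array}
\]
For $M=8$, all zero entries are linear. Indeed, $c_{2,8}=\frac12c_{2,4}=0$ by \eqref{eqn:add}, and $\kappa(8,3)=\kappa(8,5)=0$.

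Let $M=16$. The pair $(3,3)$ is not linear, since \eqref{eqn:equiv} with $u=7$ turns it into $(5,3)$. The pairs $(4,3)$ and $(4,7)$ are linear, since $c_{4,16}=\frac12c_{4,8}$. For $n=7,15,23$, the values of $H_{0,16}(n)+\lambda_{0,16}(n)$ are
\[
H(28)=2,\qquad H(60)+2=6,\qquad H(92)=6.
\]
Each equals $\sigma(n)/4=2\delta_{16}(0,n)\sigma(n)$. So Lemma \ref{lem:valence} applies to $(0,7)$ with $\nu(1)=\nu(7)=2$ and $\nu(3)=\nu(5)=1$, and this pair is linear. Then $(8,7)$ is linear as well, because $c_{8,16}=c_{0,8}-c_{0,16}$.

Now let $M\geq32$. If $(a,L)$ is linear, then by \eqref{eqn:test} some $t\equiv a\pmod M$ satisfies
\[
0<w_L(t)\leq\frac{4\sigma(L)\beta}M\leq\frac{\sigma(L)\beta}8.
\]
By \eqref{eqn:w} and the values of $\beta$, this happens only for $M=32$, $L=7$, and $t\in\{\pm5,\pm8\}$. Taking $u=17$ turns $(5,7)$ into $(21,7)$, for which there is no such $t$. The pairs $(\pm8,7)$ are linear, since $c_{8,32}=\frac12c_{8,16}$.

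\subsection{$M=2^i3^j$ with $i,j\geq1$}
By Lemma \ref{lem:radical}, we may assume that $L\in\{5,11,17,23\}$, with $L=5$ if $i=1$ and $L\in\{5,11\}$ if $i=2$. We have $\beta_3=1$ if $3\mid a$, and $\beta_3=\frac12$ otherwise.

Suppose that $i=1$, so that $\beta_2\in\{\frac13,\frac23\}$. For $n=5$, the left side of \eqref{eqn:test} lies in $\frac12\Z$, while the right side is $3^{1-j}$ times $1$, $2$, or $4$. Hence $M=6$. Here every $a$ is linear, because $\kappa(6,5)=-1$.

Suppose that $i\geq2$. Then $a$ is odd, and \eqref{eqn:test} reads
\begin{equation}\label{eqn:six}
H_{a,M}(L)=\frac{2\sigma(L)\beta_3}{M}.
\end{equation}
The left side is an integer, since $4L-t^2$ is prime to $6$. So $M$ divides $2\sigma(L)$, which equals $12,24,36,48$ for the four values of $L$.

If $8\mid M$, this leaves $(M,L)=(24,11)$, $(24,23)$, and $(48,23)$. By \eqref{eqn:equiv} with $u=1+M/2$, each of the classes $a$ and $a+M/2$ must contain some $t$ with $t^2<4L$. Such an odd $t$ has $|t|\leq5$ for $L=11$, and $|t|\leq9$ for $L=23$. This excludes $(24,11)$ and $(48,23)$. For $(24,23)$ every unit has square $1$, so we may take $a=1$ or $a=3$. The left side of \eqref{eqn:six} is then $H(91)=2$ or $H(83)=3$, whereas the right side is $1$ or $2$, respectively.

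Thus $M=12$, and we may again take $a\in\{1,3\}$. Since $c_{3,12}=\frac12c_{3,6}$, the pairs $(3,5)$ and $(3,11)$ are linear. The pair $(1,5)$ is not, because $c_{1,12}(5)=H(19)-\frac12\neq0$. The pair $(1,11)$ is linear, because $c_{1,12}(11)=H(43)-1=0$ and $\kappa(12,11)=0$. This completes the proof of Theorem \ref{thm:linear}.\qed

\subsection{Cusp forms of CM type}
Recall from \cite{Ribet} that $f$ has complex multiplication if $f\otimes\chi=f$ for some non-trivial $\chi$, and that $\chi$ is then odd and quadratic.

\begin{proof}[Proof of Theorem \ref{thm:CM}]
Suppose that the series is of CM type. If $f\in\NM$ has CM by $\chi$, then the conductor of $\chi$ divides $M$ by Lemma \ref{lem:twist}. Hence $a_f(n)=0$ whenever $n\equiv-u^2\pmod M$ for a unit $u$, and so $(a,-u^2)$ is linear for every unit $u$. By Theorem \ref{thm:linear}, this leaves the cases in the statement, together with $M=9$ and $3\mid a$. For $M=9$ we have $\chi=\left(\frac{-3}\cdot\right)$, so that $a_f(10)=a_f(2)a_f(5)=0$. However,
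\[
c_{0,9}(10)=H(40)-3=-1,\qquad c_{\pm3,9}(10)=H(31)+H(4)-3=\tfrac12.
\]
This proves that the condition is necessary.

For the converse, the case $M\le5$ is trivial. We have $f_L=\frac1{\varphi(M)}\sum_{\chi\pmod M}\overline{\chi(L)}(f\otimes\chi)^*$. Therefore the forms $f_L$ are linearly independent as $f$ runs through representatives of the twist classes of non-CM forms in $\NM$. By Lemma \ref{lem:valence} (1) and the values of $\kappa$, there is no such class for $M=6,7,8$, which settles these moduli.

For $M=12$ there is at most one such class. It is the class of the newform of level $24$, which lies in $\mathcal N_{12}$ by Lemma \ref{lem:local} and has no CM, being Steinberg at $3$. Characters modulo $12$ are real, so every $f$ in this class has trivial character. For odd $a$, \eqref{eqn:scale} with $u=7$ gives $m_f(a+6,L)=m_f(a,L)$. On the other hand, $C_{a,L}+C_{a+6,L}$ is of CM type by \eqref{eqn:add} and the case $M=6$. Hence $m_f(a,L)=0$.

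By \eqref{eqn:add} and the case $M=8$, the remaining cases follow once we show that
\[
W:=\sum_{n\text{ odd}}\left(c_{0,16}(n)-c_{8,16}(n)\right)q^n
\]
is of CM type. Its coefficients vanish for $n\equiv7\pmod8$, by Theorem \ref{thm:linear}. For the other odd $n$, both terms $\lambda$ vanish, and $g\mapsto g+4$ shows that $\delta_{16}(0,n)=\delta_{16}(8,n)$. So the $n$th coefficient is $\sum_{k\in\Z}(-1)^kH(4(n-16k^2))$. With $\eta_j:=\eta(j\tau)$, put
\begin{gather*}
A:=\sum_{k\in\Z}q^{8k^2}=\frac{\eta_{16}^5}{\eta_8^2\eta_{32}^2},\qquad
B:=\sum_{k>0\text{ odd}}q^{k^2}=\frac{\eta_{16}^2}{\eta_8},\\
E:=\sum_{k\in\Z}(-1)^kq^{16k^2}=\frac{\eta_{16}^2}{\eta_{32}},\qquad
\Theta_d:=\sum_{k>0}\left(\tfrac dk\right)kq^{k^2}.
\end{gather*}
By Gauss, the number of representations of $m$ as a sum of three squares is $12H(4m)$ for $m\equiv1\pmod4$, and $6H(4m)$ for $m\equiv3\pmod8$. Hence $\sum H(4m)q^m$, restricted to $m\equiv1$, $3$, or $5\pmod8$, equals $\frac12A^2B$, $\frac43B^3$, or $2B(\tau)B(2\tau)^2$, respectively. Jacobi's identity gives $\Theta_{-4}=\eta_8^3$ and $\Theta_{-8}=\eta_{16}^9/(\eta_8\eta_{32})^3$. Thus
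\[
ABE=\Theta_{-8},\qquad B(\tau)^2=A(\tau)B(2\tau),\qquad E(\tau)B(2\tau)^2=\Theta_{-4}(4\tau).
\]
Multiplying the three series by $E$, we obtain
\[
W(\tau)=\tfrac12\Theta_{-8}(\tau)A(\tau)+\tfrac43\Theta_{-8}(\tau)B(2\tau)+2\Theta_{-4}(4\tau)B(\tau).
\]
Each summand is a weight $2$ cusp form with character, and its coefficients are supported on the values of a definite binary quadratic form. These values have density zero. By Serre's theorem \cite[Th\'eor\`eme 17]{Serre}, such a cusp form is a linear combination of forms $f(d\tau)$ with $f$ a CM newform. So no non-CM newform occurs in $W$, and $W$ is of CM type by Theorem \ref{thm:main}.
\end{proof}

\end{document}
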